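\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Bloch varieties with the maximal number of real critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, in every dimension, the best constant in the volume bound for the
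number of isolated nonsingular critical points of the Bloch variety of a
discrete periodic operator. The bound is attained by self-adjoint operators
whose nonsingular critical points are all real and nondegenerate. These exist
for fundamental domains of every size and all sufficiently large rectangular
supports. For dilates of any symmetric convex support, real critical points
attain the bound up to a term of lower order.
\end{abstract}
\maketitle

\section*{Introduction}

Floquet theory describes the spectrum of an operator on a $\ZZ^d$-periodic
graph by its Bloch variety, the union in $\TT^d\times\RR$ of the graphs of the
band functions. Critical points of the energy $\lambda$ on this variety account
for the edges of the spectrum and for van Hove singularities of the density of
states~\cite{Kuchment}. They are among the solutions of a polynomial system on
$(\CC^\times)^d\times\CC$. We ask how many solutions there can be, and how many
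of them can be \emph{real}, meaning that they lie in $\TT^d\times\RR$.

Let $\Gamma$ be a connected $\ZZ^d$-periodic graph whose fundamental domain $W$
has $m$ vertices. Its \emph{support} $\calA$ consists of $0$ and those
$\alpha\in\ZZ^d$ for which an edge joins $W$ to $\alpha+W$. Write $\vol(\calA)$
for the Euclidean volume of its convex hull. Building on work of Do, Kuchment,
and Sottile~\cite{DKS}, Faust and Sottile~\cite{FS} proved that there are at most
\begin{equation}\label{Eq:FS}
   m^{d+1}\,d!\,\vol(\calA)
\end{equation}
isolated complex critical points. They also showed that generic operators on
dense graphs attain this number when $d$ is $2$ or $3$. Their finer bound, the
normalized volume of the Newton polytope of the dispersion function, was
improved for $d\le3$ by Faust, Robinson, and Sottile~\cite{FRS}. As observed
there, when $d\ge4$ one expects a singular locus of positive dimension, all of
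whose points are critical. For real critical points, Morse theory gives lower
bounds~\cite{BZ}, and Regan, Sottile, and Telen~\cite{RST} studied the dependence
on parameters for three $\ZZ^2$-periodic graphs. For instance, all twelve
critical points for the hexagonal lattice can be real.

Call a critical point \emph{nonsingular} if the Bloch variety is smooth there.
These are the critical points of simple eigenvalues. Set
\begin{equation}\label{Eq:c}
  c(m,d)\ :=\ \sum_{k=0}^{d}\binom{m}{k+1}\binom{2k}{k}\binom{d+k}{2k}\,.
\end{equation}
We begin with the upper bound.\medskip

\noindent{\bf Theorem A.} {\it
The complex Bloch variety of an operator on $\Gamma$ has at most
\[
    c(m,d)\;d!\,\vol(\calA)
\]
isolated nonsingular critical points, counted with multiplicity. If $d\neq3$,
this also bounds the number of all isolated critical points.}\medskip

\noindent{\bf Example.}
We have $c(m,1)=m^2$ and $c(m,2)=m^3$, in agreement with~\eqref{Eq:FS}. Next,
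\[
  c(m,3)=\frac{5m^4+m^2}{6}\,,\qquad c(m,4)=\frac{7m^5+5m^3}{12}\,,
\]
and $c(m,d)<m^{d+1}$ whenever $m\ge2$ and $d\ge3$ (Remark~\ref{R:compare}).
For two bands, $c(2,d)=d^2+d+2$ replaces $2^{d+1}$. As $m\to\infty$, the factor
$d!$ in~\eqref{Eq:FS} is replaced by the Catalan number
$\frac1{d+1}\binom{2d}{d}$. The difference $m^4-c(m,3)$ is twice the degree
$m^2(m^2-1)/12$ of the variety of matrices of corank at least two, which governs
the singular points when $d=3$; compare~\cite{FPPV}.\hfill$\diamond$\medskip

Our main result is that real critical points alone attain this bound. Let
$\Gamma(m,\calA)$ be the \emph{dense} graph on $\ZZ^d\times\{1,\dots,m\}$, in
which distinct vertices are adjacent when their first components differ by an
element of $\calA$.\medskip

\noindent{\bf Theorem B.} {\it
Let $d,m\ge1$, let $n_1,\dots,n_d\ge3$ be integers, and let
$\calA=\ZZ^d\cap\prod_l[-n_l,n_l]$. For a nonempty open set of real edge weights
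and potentials on $\Gamma(m,\calA)$, the complex Bloch variety has exactly
$c(m,d)\,d!\vol(\calA)$ nonsingular critical points, and every one of them is
real and nondegenerate.}\medskip

Thus the constant $c(m,d)$ is optimal for all $m$ and $d$, over $\RR$ as well as
over $\CC$. When $d\le2$, these operators attain~\eqref{Eq:FS} with every
critical point real. To leading order, the shape of the support does not
matter.\medskip

\noindent{\bf Theorem C.} {\it
Let $d,m\ge1$ and let $K=-K\subset\RR^d$ be a convex body. The largest number of
real nondegenerate critical points of an operator with real parameters on
$\Gamma(m,\ZZ^d\cap nK)$ is
\[
   c(m,d)\;d!\,\vol(K)\,n^d\ +\ O(n^{d-1})\qquad\text{as }n\to\infty\,.
\]}

Theorem A is a Chern class computation of the kind used for maximum likelihood
degrees in~\cite{CHKS}. For Theorems B and C we degenerate the Rayleigh quotient,
a function on $\TT^d\times\CC\PP^{m-1}$. The method descends from Viro's
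patchworking~\cite{Viro}, which Shustin~\cite{Shustin} applied to critical points
of real polynomials. It does not apply directly, because neither factor is the
real part of a toric variety for the standard real structure, and because real
edge weights impose a time-reversal symmetry. We treat $\CC\PP^{m-1}$ by a
recursion over subspaces $\RR^a\oplus\CC^b$, similar to the use of Pieri's rule
in real enumerative geometry~\cite{Sottile}, and we treat $\TT^d$ one circle at a
time. Theorem C also uses the counting of lowest terms that underlies
Newton--Okounkov bodies~\cite{Okounkov,KK}.

Section~\ref{S:one} relates critical points to the Rayleigh quotient, and
Section~\ref{S:A} proves Theorem A. Section~\ref{S:forms} constructs the
Hermitian matrices from which our operators are assembled. The assembly is
carried out in Section~\ref{S:B} for Theorem B and in Section~\ref{S:C} for
Theorem C.

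%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic operators and Rayleigh quotients}\label{S:one}

\subsection{Floquet matrices}
We use the setting of~\cite[Sect.~1]{FS}. Periodic edge weights $e$ and a
periodic potential $V$ define the operator
$Lf(u)=V(u)f(u)+\sum_{v\sim u}e_{(u,v)}(f(u)-f(v))$. Its Floquet transform is an
$m\times m$ matrix
\[
   L(z)=\sum_{\alpha\in\calA}L_\alpha z^\alpha\,,\qquad L_{-\alpha}=L_\alpha^T\,.
\]
The set $\calA=-\calA$ spans $\RR^d$. Let $\calM$ be the complex vector space of
all $m\times m$ matrix Laurent polynomials supported in $\calA$, and let
$\calS\subset\calM$ be the subspace where $L_{-\alpha}=L_\alpha^T$.

Real parameters on $\Gamma(m,\calA)$ correspond bijectively and linearly to the
real points $\calS_\RR$ of $\calS$. Writing $z=e^{\sqrt{-1}\theta}$ and
$L(\theta)$ for $L(z)$, the elements of $\calS_\RR$ are the Hermitian
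trigonometric polynomials supported in $\calA$ that satisfy
\begin{equation}\label{Eq:TR}
   L(-\theta)=\overline{L(\theta)}\,.
\end{equation}

For $L\in\calM$, the complex Bloch variety is defined in
$(\CC^\times)^d\times\CC$ by $D:=\det(L(z)-\lambda I)$. Its critical points are
the solutions of
\begin{equation}\label{Eq:CPE}
   D=\frac{\partial D}{\partial z_1}=\dots=\frac{\partial D}{\partial z_d}=0\,.
\end{equation}
A solution is nonsingular exactly when $\partial D/\partial\lambda\ne0$, that is,
when $\lambda$ is an algebraically simple eigenvalue of $L(z)$. It is
\emph{nondegenerate} if, in addition, the branch $\lambda(z)$ has an invertible
Hessian there.

\subsection{Rayleigh quotients}
Define
\[
   F_L(z,x,y):=\frac{y^TL(z)x}{y^Tx}\,,\qquad
   R_L(\theta,v):=\frac{v^*L(\theta)v}{v^*v}\,.
\]
The first is a function on the open subset $y^Tx\ne0$ of
$(\CC^\times)^d\times\PP^{m-1}\times\PP^{m-1}$. When $L(\theta)$ is Hermitian,
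the second is a real function on $\TT^d\times\CC\PP^{m-1}$. At a critical point
of $R_L$, the vector $v$ is an eigenvector of $L(\theta)$.

\begin{Lemma}\label{L:Rayleigh}
Let $\lambda_0$ be a simple eigenvalue of $L(z_0)$ with right and left
eigenvectors $x_0,y_0$. Then $(z_0,\lambda_0)$ solves~\eqref{Eq:CPE} if and only
if $(z_0,x_0,y_0)$ is a critical point of $F_L$, and the multiplicities agree.
If $L\in\calS_\RR$ and $z_0=e^{\sqrt{-1}\theta_0}\in\TT^d$, then
$(z_0,\lambda_0)$ is a nondegenerate critical point if and only if
$(\theta_0,x_0)$ is a nondegenerate critical point of $R_L$.
\end{Lemma}
\begin{proof}
Locally $D$ is a unit times $\lambda-\lambda(z)$, so~\eqref{Eq:CPE} defines the
critical scheme of $\lambda(z)$. In a basis depending holomorphically on $z$ we
have $L(z)=\lambda(z)\oplus L'(z)$. With $x=(1,x')$ in this basis and $y=(1,y')$
in its dual,
\[
  F_L=\lambda(z)+\frac{y'^{\,T}(L'(z)-\lambda(z)I)x'}{1+y'^{\,T}x'}\,.
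\]
As $L'(z)-\lambda(z)I$ is invertible, in suitable coordinates $F_L$ is
$\lambda(z)$ plus a nondegenerate quadratic form in the other variables. The same
computation in a unitary basis applies to $R_L$.
\end{proof}

Our constructions rest on two consequences of the implicit function theorem.
Limits of functions are always locally uniform together with all derivatives, and
we ignore additive constants.
\begin{enumerate}
\item[(P1)] If $\calL_\eps\to\calL$ as $\eps\to0$, then each nondegenerate
  critical point of $\calL$ is a limit of nondegenerate critical points of
  $\calL_\eps$.
\item[(P2)] Let $\calL_\eps(x,t)=\calL(x)+\eps\calL_1(x,t)+O(\eps^2)$ be smooth
  in $(x,t,\eps)$. If $x_0$ and $t_0$ are nondegenerate critical points of $\calL$
  and $\calL_1(x_0,\cdot)$, then $(x_0,t_0)$ is a limit of nondegenerate critical
  points of $\calL_\eps$.
\end{enumerate}
For (P2), use the system $\partial_x\calL_\eps=\eps^{-1}\partial_t\calL_\eps=0$,
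whose Jacobian at $\eps=0$ is block triangular.

\begin{Lemma}\label{L:simple}
Suppose that $\calA\supset\{-2,\dots,2\}^d$, that $L\in\calS_\RR$, and that $R_L$
has at least $N$ nondegenerate critical points. Then on a nonempty open subset of
$\calS_\RR$ the Bloch variety has at least $N$ real nondegenerate critical points.
\end{Lemma}
\begin{proof}
By (P1) and Lemma~\ref{L:Rayleigh}, it suffices to make the eigenvalue simple at
each of the $N$ points by small perturbations. Simplicity is an open condition,
so we may treat the points in turn. At the $2^d$ points with $\theta=-\theta$,
the matrix $L(\theta)$ is real symmetric. Adding a small generic real symmetric
constant makes all eigenvalues simple there.

Let $(\theta^0,v)$ be one of the remaining points, with $|v|=1$ and
$\sin\theta^0_l\ne0$. Choose $g(t)=(a+b\cos t)\sin t$ with $g(\theta^0_l)=1$ and
$g'(\theta^0_l)=0$. Put $B=I-vv^*$ and
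\[
  L_1(\theta)=\re B+\sqrt{-1}\,g(\theta_l)\im B\ \in\ \calS_\RR\,.
\]
Then $L_1(\theta)=B+O(|\theta-\theta^0|^2)$, so $(\theta^0,v)$ remains critical
for $L+\eps L_1$. The eigenvalue of $v$ is unchanged, while those on $v^\perp$
move by $\eps$. It is therefore simple for small $\eps\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting complex critical points}\label{S:A}

\begin{Lemma}\label{L:count}
For $L$ in a nonempty Zariski open subset of $\calM$, and likewise of $\calS$,
the critical points of $F_L$ are finite in number and have total multiplicity
$c(m,d)\,d!\vol(\calA)$.
\end{Lemma}
\begin{proof}
Let $Y$ be a smooth projective toric variety whose fan refines the normal fan of
the convex hull of $\calA$. This polytope defines a divisor $\Theta$ with
$\Theta^d=d!\vol(\calA)$, and the monomials $z^\alpha$ for $\alpha\in\calA$
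generate $\calO(\Theta)$. Since $0$ is an interior point, every boundary divisor
of $Y$ has a positive coefficient in $\Theta$. On
$Z=Y\times\PP^{m-1}\times\PP^{m-1}$, let $Q$ be the divisor $y^Tx=0$. The support
$B$ of $\Theta+Q$ has simple normal crossings, and $Z\smallsetminus B$ is the
domain of $F_L$, which is affine.

The sections $y^TL(z)x$ of $\calO(\Theta+Q)$ with $L\in\calS$ are spanned by
$z^\alpha y_ux_v+z^{-\alpha}y_vx_u$. They have no common zero. Over the torus
this follows from $xy^T+yx^T\ne0$. At a boundary point of $Y$, the sections
$z^\alpha$ that do not vanish are those on a proper face. For such an $\alpha$,
the section $z^{-\alpha}$ vanishes, and $y_ux_v\neq0$ for some $u,v$. By
Bertini's Theorem, for general $L$ in $\calS$ or $\calM$, the hypersurface
$y^TL(z)x=0$ is transverse to every stratum of $B$.

Near a point of $B$, write $F_L=g/\prod_it_i^{e_i}$, where the $t_i$ define the
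components of $B$ through the point and $e_i>0$. Then $dF_L$ is a section of
$\Omega^1_Z(\log B)\otimes\calO(\Theta+Q)$, given locally by
$dg-g\sum_ie_i\,dt_i/t_i$. It vanishes at the point only if $g$ and the
differential of $g$ along the stratum both vanish, which transversality excludes.
So the zero scheme of $dF_L$ is projective and lies in an affine variety. Hence it
is finite, and its length is the top Chern number of this
bundle~\cite[Sect.~14.1]{Fulton}.

Let $a,b$ be the hyperplane classes of the two projective spaces and $h=a+b$. The
logarithmic cotangent bundle of $Y$ is trivial, so the residue sequence along $Q$
shows that $\Omega^1_Z(\log B)$ has total Chern class
$\sum_ic_i=(1-a)^m(1-b)^m/(1-h)$. The top Chern number is
\[
  \sum_ic_i\,(\Theta+h)^{d+2m-2-i}
  \ =\ \Theta^d\cdot[a^{m-1}b^{m-1}]\ \frac{(1-a)^m(1-b)^m}{(1-h)^{d+2}}\,,
\]
where brackets extract a coefficient and we used
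$\sum_j\binom{d+j}{d}h^j=(1-h)^{-d-1}$. As $(1-a)(1-b)=(1-h)+ab$, this
coefficient equals
\[
  \sum_{k\ge0}\binom{m}{k+1}\,[a^kb^k]\,(1-h)^{k-d-1}\ =\ c(m,d)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove it for all $L\in\calM$. The system~\eqref{Eq:CPE} is square, so under a
small perturbation of $L$ an isolated solution splits into isolated solutions
with the same total multiplicity. If it is nonsingular, so are they. Perturbing
into the open set of Lemma~\ref{L:count} and applying Lemma~\ref{L:Rayleigh}
gives the first statement.

For the second, add a small generic constant matrix to $L$. By Sard's Theorem,
the map $(z,\lambda)\mapsto L(z)-\lambda I$ is then transverse to the set of
matrices of each rank. The singular points of the Bloch variety are now exactly
the points of corank at least two, and all of these are critical. Matrices of
corank at least two form a determinantal variety of codimension $4$. Its
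preimage is empty if $d\le2$, and has no isolated points if $d\ge4$. Thus for
$d\neq3$ every isolated critical point of the perturbed matrix is nonsingular,
and the first statement applies.
\end{proof}

\begin{Remark}\label{R:compare}
We have $m^{d+1}=\sum_k\binom{m}{k+1}(k+1)!\,S(d{+}1,k{+}1)$, where $S$ denotes
the Stirling number of the second kind. Now $(k+1)!\ge\binom{2k}{k}$, and
\[
  S(d{+}1,k{+}1)=[t^{d-k}]\prod_{j=1}^{k+1}\frac1{1-jt}
  \ \ge\ [t^{d-k}]\frac{1}{(1-t)^{2k+1}}=\binom{d+k}{2k}\,,
\]
strictly so for $k=1$ and $d\ge3$. Hence $c(m,d)\le m^{d+1}$, with strict
inequality when $m\ge2$ and $d\ge3$.\hfill$\diamond$
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hermitian forms with many real critical points}\label{S:forms}

\subsection{Lagrangians}
For real functions $f=(f_1,\dots,f_r)$ on a manifold $X$ and \emph{exponents}
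$\mu\in\ZZ^r$, define
\[
   \calL(f;\mu):=\sum_{i=1}^r\bigl(s_if_i-\mu_i\log|s_i|\bigr)
   \qquad\text{on }(\RR^\times)^r\times X\,.
\]
This is a device for studying the monomial $\prod f_i^{\mu_i}$ while treating
each $f_i$ with $\mu_i=0$ as a constraint. When $r=1$ and $\mu=1$, eliminating
$s_1$ leaves $\log|f_1|$. In that case the nondegenerate critical points of
$\calL$ correspond to those of $f_1$ with nonzero value.

The \emph{tails} of $\mu$ are the sums $\mu_i+\dots+\mu_r$, and they are
\emph{proper} when $i\ge2$. Call $\mu$ \emph{admissible} if no proper tail equals
$\pm1$. An admissible $\mu$ with sum $\pm1$ has $\mu_1\ne0$.

We record counts with polynomials in a variable $q$. Put $\omega(0)=q$ and
$\omega(j)=1+q$ for $j\ne0$, and let $\Omega_\mu=\prod_i\omega(\mu_i)$. Let
$\langle\cdot,\cdot\rangle$ be the bilinear form for which the powers of $q$ are
orthonormal, and set
\[
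  E_m:=\sum_{k\ge0}\binom{m}{k+1}\binom{2k}{k}q^k(1+q)^k\,.
\]
Vandermonde's identity gives
$\langle(1+q)^d,q^k(1+q)^k\rangle=\binom{d+k}{2k}$, so that
\begin{equation}\label{Eq:pairing}
   \langle(1+q)^d,E_m\rangle=c(m,d)\,.
\end{equation}

\begin{Proposition}\label{P:forms}
Let $J$ be a finite totally ordered set with last element $\top$, and let $B\ge1$.
There are Hermitian $m\times m$ matrices $H_\alpha$ for $\alpha\in J$, with
$H_\top$ real, that have the following property. Let $\alpha^1<\dots<\alpha^r$ in
$J$, and let $f_i$ be the Rayleigh quotient on $\CC\PP^{m-1}$ of either
$H_{\alpha^i}$ or $\overline{H_{\alpha^i}}$. Let $\mu\in\ZZ^r$ be admissible,
with sum $1$ and tails in $[-B,B]$, and with $\mu_r\ne0$ if $\alpha^r=\top$. Then
$\calL(f;\mu)$ has at least
\[
   \bigl\langle\,\Omega_\mu/(1+q)\,,\ E_m\,\bigr\rangle
\]
nondegenerate critical points.
\end{Proposition}

The proof occupies the rest of this section.

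\subsection{Steps and marked spaces}
Write $v_j=\xi_j+\sqrt{-1}\,\eta_j$ for the coordinates on $\CC^m$. We use
Hermitian forms
\[
  a(v)=\sum_j|v_j|^2+\sum_{j<k}\bigl(S_{jk}\re(\bar v_jv_k)+K_{jk}\im(\bar v_jv_k)\bigr)
\]
with real coefficients $S_{jk},K_{jk}$. Conjugating the matrix of $a$ negates the
$K_{jk}$. Define real subspaces of $\CC^m$ by
\begin{align*}
  V_{jk}&:=\{v\mid v_1=\dots=v_{j-1}=0\text{ and }v_j,\dots,v_{k-1}\in\RR\}\,,\\
  V'_{jk}&:=\{v\in\RR^m\mid v_i=0\text{ unless }i=j\text{ or }i\ge k\}\,.
\end{align*}
Note that $V_{j,m+1}=V'_{j,j+1}$.

For each $1\le j<k\le m$ there are two \emph{steps} $(V,x,y)$. One is
$(V'_{jk},\xi_j,\xi_k)$, with \emph{coefficient} $S_{jk}$, and the other is
$(V_{jk},\xi_j,\eta_k)$, with coefficient $K_{jk}$. List the steps of the first
kind in decreasing lexicographic order of $(j,k)$, followed by those of the second
kind in the same order. If a step has coefficient $M$, then
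\begin{equation}\label{Eq:pull}
   a|_V=Mxy+b\,,
\end{equation}
where $b$ involves only the coefficients of earlier steps.

A \emph{marked space} is one of the following, where $1\le j\le m$:
\[
  (V'_{jk},\xi_j)\text{ or }(V_{jk},\xi_j)\text{ with }j<k\le m+1\,,\qquad
  (V_{jk},\eta_k)\text{ with }j\le k\le m\,.
\]
A step has two \emph{facets}, $(V\cap\{y=0\},x)$ and $(V\cap\{x=0\},y)$, which are
marked spaces. They are $(V'_{j,k+1},\xi_j)$ and $(V'_{k,k+1},\xi_k)$ for a step
of the first kind, and $(V_{j,k+1},\xi_j)$ and $(V_{j+1,k},\eta_k)$ for one of the
second. Each facet is a line, or the space of an earlier step marked by one of
its two coordinates, or $(V_{kk},\eta_k)$. We will reduce the last of these to
$(V_{k,k+1},\xi_k)$, which is of one of the other two sorts.

Next we attach a polynomial $P(V,x)$ in $q$ to each marked space. Let $t$ be
another variable, and put
\[
  g=q+(1+q)t\,,\qquad
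  \varrho=\frac{g\,(1+q+qt)}{t}=1+q(1+q)(2+t+t^{-1})\,.
\]
Let $\Lambda$ be the $\ZZ[q]$-linear map that sends $t^i$ to $1$ for $i\ge0$ and
to $-1$ for $i<0$. If $V$ has $a$ real and $b$ complex coordinates, set
\[
  P(V,\xi_j)=U_{a,b}:=\Lambda[g^{a-1}\varrho^{\,b}]\,,\qquad
  P(V,\eta_k)=U'_{a,b}:=\Lambda[g^{a+1}\varrho^{\,b-1}/t]\,.
\]
For a step, write $P_x$ and $P_y$ for the polynomials of the facets marked by $x$
and by $y$.

\begin{Lemma}\label{L:P}
\begin{enumerate}
\item Every $P(V,x)$ has constant term $1$, and $P(V,x)=1$ if $V$ is a line.
\item For each step, $P(V,x)=qP_x+(1+q)P_y$. If $(V,y)$ is a marked space, then
      $P(V,y)=qP_y+(1+q)P_x$.
\item $P(V_{kk},\eta_k)=P(V_{k,k+1},\xi_k)$.
\item $\sum_{k=1}^mP(V_{k,k+1},\xi_k)=E_m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
At $q=0$ we have $g=t$ and $\varrho=1$. Also $U_{a,0}=(1+2q)^{a-1}$. This gives
(1), and (2) for steps of the first kind. For the second kind,
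\[
  P_x=U_{a+1,b-1}=\Lambda[g^a\varrho^{\,b-1}]\,,\qquad
  P_y=U'_{a-1,b}=\Lambda[g^a\varrho^{\,b-1}/t]\,,
\]
and (2) follows from $\varrho/g=q+(1+q)/t$ and $g/t=q/t+(1+q)$.

Suppose that $\phi(t)=\phi(t^{-1})$. Then $\Lambda[\phi]$ is the coefficient of
$t^0$ in $\phi$, and $\Lambda[\phi/t]=-\Lambda[\phi]$. Hence
$U'_{0,b}=\Lambda[(1+q+q/t)\varrho^{\,b-1}]=U_{1,b-1}$, which is (3). Finally,
$U_{1,b}=\sum_k\binom bk\binom{2k}kq^k(1+q)^k$, and summing over $0\le b<m$
gives (4).
\end{proof}

\subsection{The recursion}
We construct forms $a_\alpha$ for $\alpha\in J$. Let $a=(a_1,\dots,a_r)$ denote
the forms with indices $\alpha^1<\dots<\alpha^r$, each possibly conjugated. Let
$\mu\in\ZZ^r$ be admissible, with tails in $[-B,B]$ and with $\mu_r\ne0$ if
$\alpha^r=\top$. Write $\tau$ for the sum of $\mu$, and put
$\mu'=(\mu_2,\dots,\mu_r)$. We consider two types of \emph{problem}.
\begin{enumerate}
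\item[(I)] If $\tau=\pm1$ and $(V,x)$ is a marked space, the function
  \[ \calL(a|_V;\mu)-2\tau\log|x|\qquad\text{on }x\ne0\,. \]
  Its \emph{target} is $\langle\Omega_{\mu'},P(V,x)\rangle$.
\item[(II)] If $\tau\ne\pm1$, $(V,x,y)$ is a step, and $e=\pm1$, the function
  \[ \calL(a|_V;\mu)-(\tau+e)\log|x|-(\tau-e)\log|y|\qquad\text{on }xy\ne0\,. \]
  Its target is $\langle\Omega_\mu,\,q(P_x+P_y)\rangle$.
\end{enumerate}
Both functions are invariant under $(s,v)\mapsto(\kappa^{-2}s,\kappa v)$ for
$\kappa\in\RR^\times$. We regard them as functions on the quotient, which is done
by setting a nonvanishing coordinate equal to $1$. A problem is \emph{solved} if
its number of nondegenerate critical points is at least its target. There are
finitely many problems.

\begin{Lemma}\label{L:solve}
The forms may be chosen so that $a_\top=\sum_j|v_j|^2$ and every problem is solved.
\end{Lemma}
\begin{proof}
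We choose the forms from the last to the first. When choosing a form, we solve all
problems in which it is $a_1$.

For $a_\top$ we have $r=1$ and $\tau\ne0$. Set $x=1$ and eliminate $s_1$. Type~I
becomes $\tau\log a_\top$, which has one nondegenerate critical point. Type~II
becomes $\tau\log a_\top-(\tau-e)\log|y|$ with $|\tau|\ge2$. It has two
nondegenerate critical points, at which
\[
   y^2=\frac{\tau-e}{\tau+e}>0
\]
and the remaining coordinates vanish. By Lemma~\ref{L:P}(1), the targets are $1$
and $2$.

Now consider another form, the later ones being fixed. On a line, setting $x=1$
gives $\sum_i(s_i-\mu_i\log|s_i|)$. This has one nondegenerate critical point if
no $\mu_i$ is zero, and otherwise the target is $0$. So problems on lines are
solved.

For $(V_{kk},\eta_k)$, set $\eta_k=1$ and write $v=(\xi_k+\sqrt{-1})\,v'$ and
$s=s'/(1+\xi_k^2)$, so that $v'_k=1$. The problem becomes the one for
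$(V_{k,k+1},\xi_k)$ in the variables $(s',v')$, plus $\tau\log(1+\xi_k^2)$. By
Lemma~\ref{L:P}(3), it is solved as soon as that one is.

We choose the coefficients of the form in the order of the steps.
By~\eqref{Eq:pull}, later choices do not affect problems already solved. Consider
a problem on the space of a step $(V,x,y)$, and assume that those on the facets
are solved. Write it as
\[
   \calL(a|_V;\mu)+p_x\log|x|+p_y\log|y|\,,\qquad a_1|_V=Mxy+b\,.
\]
In every case $p_x=-\tau-e$ and $p_y=-\tau+e$ for some $e=\pm1$. Put
$w=\Omega_{\mu'}$. We let $|M|\to\infty$ in three systems of coordinates and apply
(P1). The sign of $M$ plays no role, so conjugating $a_1$ does no harm.

(i) Suppose that $\mu_1\ne0$ and $r\ge2$. On $xy\ne0$, substitute $s_1=t/(Mxy)$.
The limit is
\[
  (t-\mu_1\log|t|)+\calL((a_2,\dots,a_r)|_V;\mu')
  +(p_x+\mu_1)\log|x|+(p_y+\mu_1)\log|y|\,.
\]
The first summand has a nondegenerate critical point at $t=\mu_1$. By
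admissibility, the rest is a problem of type~II for later forms. We obtain at
least $\langle w,q(P_x+P_y)\rangle$ points. If $r=1$ this number is $0$, so the
count holds in that case too.

(ii) Suppose that $p_x\ne0$. Set $y=1$ and substitute $x=t/(Ms_1)$. The limit is
\[
  (t+p_x\log|t|)+\calL\bigl(a|_{V\cap\{x=0\}};(\mu_1+p_x,\mu_2,\dots,\mu_r)\bigr)\,.
\]
The new exponents have the same proper tails as $\mu$, and their sum is $-e$. So
the second summand is a problem of type~I on the facet marked by $y$. We obtain at
least $\langle w,P_y\rangle$ points.

(iii) If $p_y\ne0$, exchanging $x$ and $y$ gives at least $\langle w,P_x\rangle$
points.

The three families are disjoint for large $|M|$, since $|x/y|$ tends to a positive
number, to $0$, and to $\infty$, respectively.

For a problem of type~I marked by $x$, we have $\mu_1\ne0$ and $p_x\ne0$. Then (i)
and (ii) give $\langle w,qP_x+(1+q)P_y\rangle$ points, which is the target by
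Lemma~\ref{L:P}(2). The case of marking by $y$ is symmetric.

For type~II, both $p_x$ and $p_y$ are nonzero. Thus (ii) and (iii) give
$\langle w,P_x+P_y\rangle=\langle qw,q(P_x+P_y)\rangle$ points, and this is the
target when $\mu_1=0$. When $\mu_1\ne0$, adding (i) gives
$\langle(1+q)w,q(P_x+P_y)\rangle$, which is again the target. Hence one
sufficiently large $M$ solves all problems of this step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:forms}]
Take the forms of Lemma~\ref{L:solve}. We will choose positive numbers
$M_m,\dots,M_1$ in this order, and put $N_k(v)=\sum_{j\ge k}M_j|v_j|^2$. Let
$H_\alpha$ be the matrix of $a_\alpha$ in the basis obtained by dividing the $j$th
standard basis vector by $\sqrt{M_j}$. Then $H_\top$ is real, and the Rayleigh
quotient of $H_\alpha$ is $a_\alpha/N_1$. For $1\le k\le m$, consider
\[
   \calL_k:=\calL(a|_{V_{kk}};\mu)-\log N_k
\]
on $(\RR^\times)^r\times(V_{kk}\smallsetminus\{0\})$ modulo
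$(s,v)\mapsto(|\kappa|^{-2}s,\kappa v)$ for $\kappa\in\CC^\times$. Since $\mu$ has
sum $1$, dividing each $s_i$ by $N_1$ identifies $\calL(f;\mu)$ with $\calL_1$.

Let $M_k\to\infty$. In the chart $v_k=1$, the function $\calL_k$ tends to the
problem of type~I on $(V_{k,k+1},\xi_k)$. In a chart $v_j=1$ with $j>k$,
substitute $v_k=t/M_k$ with $t\in\CC$. This gives
\[
  \calL_k=\calL_{k+1}+M_k^{-1}\Bigl(\re(\bar t\,\ell)-\frac{|t|^2}{N_{k+1}}\Bigr)
  +O(M_k^{-2})\,,
\]
where $\ell$ does not depend on $t$. The expression in parentheses has a
nondegenerate maximum in $t$. By (P1) and (P2), for large $M_k$ the function
$\calL_k$ has at least $\langle\Omega_{\mu'},P(V_{k,k+1},\xi_k)\rangle$ more
nondegenerate critical points than we have found for $\calL_{k+1}$. The two
families are disjoint, as $v_k\to0$ only in the second. Lemma~\ref{L:P}(4) and
$\Omega_{\mu'}=\Omega_\mu/(1+q)$ complete the proof.
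\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem B}\label{S:B}

We first describe the exponents that arise when the circles of $\TT^d$ are
degenerated in turn. We then order them so that Proposition~\ref{P:forms} applies.

\subsection{Cells}
A \emph{word} of length $l$ is a string of digits $\alpha_1\cdots\alpha_l$ with
$0\le\alpha_i\le n_i$. The \emph{top} word is $n_1\cdots n_l$. A \emph{cell} of
level $l$ will be a lexicographically increasing list $\alpha^1,\dots,\alpha^r$ of
words of length $l$, together with exponents $\mu\in\ZZ^r$ of sum $1$. Write
$\sigma_i=\mu_1+\dots+\mu_i$, so that $\sigma_0=0$ and $\sigma_r=1$.

The only cell of level $0$ is the empty word with exponent $1$. The cells of level
$l+1$ are the \emph{children} of those of level $l$. With $n=n_{l+1}$, these are as
follows.
\begin{itemize}
\item The child $\infty$ appends the digit $n$ to each word and keeps the exponents.
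\item For $1\le i\le r$ and $0\le j<n$, the child $(i,j)$ appends $n$ to the words
  before $\alpha^i$ and $0$ to those after it, keeping their exponents. It
  \emph{splits} $\alpha^i$ into the words $\alpha^ij$ and $\alpha^i(j{+}1)$, with
  exponents $\mu_i+p$ and $-p$, where
  \[ p:=n\sigma_{i-1}+j\mu_i=(n-j)\sigma_{i-1}+j\sigma_i\,. \]
\end{itemize}
The child $(i,j)$ keeps all partial sums and inserts one more between
$a=\sigma_{i-1}$ and $b=\sigma_i$, namely
\begin{equation}\label{Eq:insert}
    b+p=(n-j)a+(j+1)b\,.
\end{equation}
By induction, $\sigma_i\ge1$ for all $i\ge1$.

\begin{Lemma}\label{L:cells}
The sum of $\Omega_\mu$ over the cells of level $l$ is
$l!\,n_1\cdots n_l\,(1+q)^{l+1}$.
\end{Lemma}
\begin{proof}
We have $\mu_i+p=(n-j-1)\sigma_{i-1}+(j+1)\sigma_i>0$, and $p>0$ unless
$(i,j)=(1,0)$. So each child $(i,j)\ne(1,0)$ contributes
$(1+q)^2\,\Omega_\mu/\omega(\mu_i)$. The children $(1,0)$ and $\infty$ contribute
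$q\Omega_\mu$ and $\Omega_\mu$, whose sum is $(1+q)^2\,\Omega_\mu/\omega(\mu_1)$
because $\mu_1\ne0$. The total over all children is therefore
$n(1+q)^2\frac{d}{dq}\Omega_\mu$. The lemma follows by induction from the value
$1+q$ at level $0$.
\end{proof}

The lexicographic order is not quite what we need, since the exponents $(2,-1)$
occur. Call a word \emph{extreme} if each digit $\alpha_i$ is $0$ or $n_i$. The
empty word is extreme. Let $\prec$ be the lexicographic order on words of length
$d$, modified so that immediately after an extreme prefix the digits are ordered
$0,2,1,3,4,\dots$. As every $n_l\ge3$, the top word is last.

\begin{Lemma}\label{L:order}
When the words of a cell of level $d$ are listed in the order $\prec$, its
exponents are admissible. If the top word occurs, then its exponent is nonzero.
\end{Lemma}
\begin{proof}
The top word occurs only if every child in the history of the cell is $\infty$ or
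$(r,n-1)$. Its exponent is then $1$, or $-p$ with $p\ge n-1$.

For admissibility, we must show that no proper partial sum in the order $\prec$
equals $0$ or $2$. Three facts follow from~\eqref{Eq:insert} and $n\ge3$.
\begin{enumerate}
\item[(a)] Any number eventually inserted between neighbors $a,b\ge1$ is at least
           $a+b+2$.
\item[(b)] Any number eventually inserted between neighbors $0$ and $b$ is a
           multiple of $b$.
\item[(c)] The first word of a cell is extreme if and only if $\sigma_1=1$.
\end{enumerate}
For (c), note that the first word either is split, which appends $j<n$ and
multiplies $\sigma_1$ by $j+1$, or else receives the digit $n$ and keeps
$\sigma_1$.

Call a split \emph{exceptional} if $j=1$ and the word being split is extreme. A
cell has at most one extreme word, and it has none after an exceptional split. So
the history of a cell contains at most one exceptional split. Two words of a cell
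first differ where their common ancestor was split. Hence, if there is no
exceptional split, then $\prec$ agrees on the cell with the lexicographic order.
Otherwise it interchanges two adjacent \emph{blocks}, the descendants of the two
words created by that split.

By~\eqref{Eq:insert}, the number $2$ is inserted only when $a=0$ and $(b,j)$ is
$(1,1)$ or $(2,0)$. The first case is an exceptional split by (c), and the second
requires an earlier $2$. Thus a lexicographic partial sum equal to $2$ can only
occur inside the first block or between the two blocks. All proper lexicographic
partial sums are positive, so it remains to check those changed by the
interchange.

Let the exceptional split insert $c=b+p$ between $a$ and $b$, where $p=(n-1)a+b$.
After the interchange, the partial sum between the blocks is $a-p<0$. A partial
sum $\sigma$ inside the second block becomes $\sigma-c+a$, which is at least $3$
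by (a). One inside the first block becomes $\sigma-p$. If $a\ge1$, this is at
least $a+b+2$ by (a). If $a=0$, then $b=p=1$ and $c=2$ by (c), so $\sigma-p$ is
odd by (b).
\end{proof}

\subsection{Construction of the operator}
Let $X_l=\TT^{d-l}\times\CC\PP^{m-1}$, with angles $\theta_{l+1},\dots,\theta_d$.
For a function $f$ on $X_l$, put $\tilde f(\theta,v)=f(-\theta,\bar v)$. If $f$ is
the Rayleigh quotient of $L(\theta)$, then $\tilde f$ is that of
$\overline{L(-\theta)}$.

By descending induction on $l$, we define a function $f_\alpha$ on $X_l$ for each
word $\alpha$ of length $l$. For a cell $C$ of level $l$, let $\nu(C)$ be the
least number of nondegenerate critical points of $\calL(g;\mu)$, taken over all
choices $g_i\in\{f_{\alpha^i},\tilde f_{\alpha^i}\}$.

For $l=d$, apply Proposition~\ref{P:forms} to the words ordered by $\prec$, with
$B$ large, and let $f_\alpha$ be the Rayleigh quotient of $H_\alpha$. By
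Lemma~\ref{L:order}, every cell of level $d$ satisfies
\begin{equation}\label{Eq:base}
   \nu(C)\ \ge\ \langle\Omega_\mu/(1+q),E_m\rangle\,.
\end{equation}

Now let $l<d$, and write $n=n_{l+1}$ and $\vartheta=\theta_{l+1}$. For words
$\alpha$ of length $l$ and $0\le j<n$, choose positive integers $\rho(\alpha,j)$
that strictly decrease in the lexicographic order of $(\alpha,j)$. Put
$h(\alpha,j)=\rho(\alpha,j)+\dots+\rho(\alpha,n-1)$, and for $\eps>0$ define
\begin{equation}\label{Eq:f}
 f_\alpha:=f_{\alpha n}\cos^n\vartheta+\sum_{j=0}^{n-1}\eps^{h(\alpha,j)}
  \Bigl(\frac{1+\sin\vartheta}2f_{\alpha j}
       +\frac{1-\sin\vartheta}2\tilde f_{\alpha j}\Bigr)\cos^j\vartheta\,.
\end{equation}
This has degree at most $n$ in $\vartheta$. The function $\tilde f_\alpha$ is
given by the same formula with $\tilde f_{\alpha n}$ in place of $f_{\alpha n}$.
Since $H_\top$ is real, it follows that $f_\alpha=\tilde f_\alpha$ for the top
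word of each length.

\begin{Lemma}\label{L:circle}
For small $\eps>0$, each cell $C$ of level $l$ satisfies
$\nu(C)\ge2\sum_{C'}\nu(C')$, where the sum is over the children of $C$.
\end{Lemma}
\begin{proof}
Fix the choices $g_i$ and let $\eps\to0$. Below, $g_\beta$ stands for one of
$f_\beta,\tilde f_\beta$.

Near $\vartheta=0$ and $\vartheta=\pi$, the limit of $\calL(g;\mu)$ is
$\sum_i(s_ig_{\alpha^in}\cos^n\vartheta-\mu_i\log|s_i|)$. In the variables
$s_i\cos^n\vartheta$, this is a Lagrangian for the child $\infty$ plus
$n\log|\cos\vartheta|$. The last term has nondegenerate critical points at $0$
and $\pi$.

For the child $(i,j)$, substitute $\cos\vartheta=\eps^{\rho(\alpha^i,j)}u$ with
$u\in\RR^\times$, near either of $\vartheta=\pm\pi/2$. Index the terms
of~\eqref{Eq:f} by their power of $\cos\vartheta$. The order in $\eps$ of term
$j'+1$ minus that of term $j'$ is $\rho(\alpha^i,j)-\rho(\alpha,j')$. So term $n$
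dominates for $\alpha<\alpha^i$, term $0$ dominates for $\alpha>\alpha^i$, and
terms $j$ and $j+1$ dominate for $\alpha=\alpha^i$. After rescaling each $s_k$ by
a power of $\eps$, the limit is
\[
  \sum_{k<i}s_ku^ng_{\alpha^kn}+s_iu^jg_{\alpha^ij}+s_iu^{j+1}g_{\alpha^i(j+1)}
  +\sum_{k>i}s_kg_{\alpha^k0}-\sum_k\mu_k\log|s_k|\,.
\]
Take the $r+1$ coefficients of the functions $g_\beta$ as new coordinates on
$(\RR^\times)^{r+1}$. In terms of $s'=s_iu^j$ and $s''=s_iu^{j+1}$, we have
$u=s''/s'$. Rewriting the logarithms in the new coordinates produces the extra
term $p\log|u|=p\log|s''|-p\log|s'|$. The limit is therefore a Lagrangian for the
child $(i,j)$.

By (P1), each child $C'$ yields at least $2\nu(C')$ nondegenerate critical points.
Those from different children are distinct, because $\cos\vartheta$ has different
orders in $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem B]
At each level, fix $\eps$ as in Lemma~\ref{L:circle} before passing to the next.
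The function $f_\emptyset$ attached to the empty word is the Rayleigh quotient of
a Hermitian trigonometric polynomial $L$ of degree at most $n_l$ in $\theta_l$.
Since $f_\emptyset=\tilde f_\emptyset$, the matrix $L$ satisfies~\eqref{Eq:TR}, so
$L\in\calS_\RR$. By Lemmas~\ref{L:circle} and~\ref{L:cells}, together
with~\eqref{Eq:base} and~\eqref{Eq:pairing}, the number of nondegenerate critical
points of $R_L$ is at least
\[
   2^d\,d!\,n_1\cdots n_d\,\langle(1+q)^d,E_m\rangle\ =\ c(m,d)\,d!\vol(\calA)\,.
\]
Lemma~\ref{L:simple} gives a nonempty open subset of $\calS_\RR$ on which the Bloch
variety has at least this many real nondegenerate critical points. That subset is
Zariski dense in $\calS$, so it meets the open set of Lemma~\ref{L:count}. On the
intersection there are no other nonsingular critical points, by
Lemma~\ref{L:Rayleigh}.
\end{proof}

When $d\le2$, these points attain the bound~\eqref{Eq:FS}. By~\cite[Sect.~2]{FS},
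all critical points are isolated when that happens, so there are no others.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dense graphs with convex support}\label{S:C}

We prove Theorem C. The upper bound is immediate from Theorem A. For the lower
bound, we concentrate the critical points near $\pm\theta^0$, where
$\theta^0=(\frac\pi2,\dots,\frac\pi2)$. Near $\theta^0$, the functions
$u_l=\cos\theta_l$ are coordinates centered at that point.

\subsection{Lowest terms}
Let $\calA'$ be the set of $\alpha\in\ZZ^d$ with $\alpha+[-2,2]^d\subset nK$, and
let $T$ be the real span of the functions $\cos(\alpha\cdot\theta)$ for
$\alpha\in\calA'$. Then
\[
  2\dim T\ \ge\ |\calA'|\ =\ \vol(K)\,n^d+O(n^{d-1})\,.
\]
Fix $w\in[1,2]^d$ with rationally independent coordinates, and order the monomials
$u^\beta$ by $w\cdot\beta$. Let $S\subset\ZZ_{\ge0}^d$ be the set of exponents of
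lowest terms in the Taylor series of nonzero elements of $T$. Gaussian elimination
shows that $|S|=\dim T$.

A nonzero element of $T$ is a monomial in $z$ times a polynomial of degree $O(n)$,
so it vanishes to order $O(n)$ at $\theta^0$. Thus $S$ lies in a cube of side
$O(n)$. Let $S^\circ\subset S$ consist of the points whose coordinates are distinct
and at least $2$. Then $|S^\circ|=|S|-O(n^{d-1})$.

Put $J=S+\{0,1\}^d$. For each $\alpha\in J$, choose an even trigonometric
polynomial $\phi_\alpha$ with lowest term $u^\alpha$, by multiplying an element of
$T$ by a squarefree monomial in $u$. Both $\phi_\alpha$ and
$\phi_\alpha\sin\theta_1$ are supported in $nK$.

\subsection{Patchworking}
Order $J$ lexicographically, and take the matrices $H_\alpha$ of
Proposition~\ref{P:forms}, with $B$ large. Let $h(\alpha)=\sum_\ell\ell(\alpha)^2$,
where $\ell$ runs over the linear forms $\alpha_l$ and $\alpha_l-\alpha_{l'}$ with
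$l<l'$. For $\eps>0$, set
\[
   G_\eps(u):=\sum_{\alpha\in J}\eps^{h(\alpha)}u^\alpha H_\alpha\,.
\]

\begin{Lemma}\label{L:patch}
For small $\eps$, the Rayleigh quotient of $G_\eps$ has at least
$c(m,d)\,d!\,|S^\circ|$ nondegenerate critical points on
$\RR^d\times\CC\PP^{m-1}$.
\end{Lemma}
\begin{proof}
A point $\beta\in S^\circ$ and a permutation $\pi$ of $\{1,\dots,d\}$ determine a
unimodular simplex $\Delta$. Its vertices are $\alpha^0=\beta$ and
$\alpha^i=\alpha^{i-1}+\mathbf e_{\pi(i)}$, which increase in $J$. On these
vertices each form $\ell$ takes two consecutive values $k_\ell$ and $k_\ell+1$. The
function $\sum_\ell(\ell-k_\ell)(\ell-k_\ell-1)$ is nonnegative on $\ZZ^d$ and
vanishes there exactly at the vertices of $\Delta$. It has the form
$h(\alpha)-\gamma_0-\gamma\cdot\alpha$, and $\gamma$ determines $\Delta$.

Substitute $u_l=\eps^{-\gamma_l}t_l$ with $t\in(\RR^\times)^d$, and divide by
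$\eps^{\gamma_0}$. As $\eps\to0$, the Rayleigh quotient of $G_\eps$ tends to
$\Phi=\sum_{i=0}^dt^{\alpha^i}f_i$, where $f_i$ is the Rayleigh quotient of
$H_{\alpha^i}$.

Let $\mu=(\mu_0,\dots,\mu_d)$ be the barycentric coordinates of the origin with
respect to $\Delta$. Its proper tails are $\mu_i+\dots+\mu_d=-\beta_{\pi(i)}$.
Since $\beta\in S^\circ$, the vector $\mu$ is admissible and has no zero entry. The
substitution $s_i=s\,t^{\alpha^i}$ is a diffeomorphism of $(\RR^\times)^{d+1}$, and
it turns $\calL(f;\mu)$ into $s\Phi-\log|s|$. By Proposition~\ref{P:forms}
and~\eqref{Eq:pairing}, $\Phi$ has at least $c(m,d)$ nondegenerate critical points.
These persist by (P1). Different simplices give different points, since their
vectors $\gamma$ differ.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $\eps$ as in Lemma~\ref{L:patch}. For $\delta>0$, put
\[
  L(\theta):=\sum_{\alpha\in J}\eps^{h(\alpha)}\delta^{-w\cdot\alpha}\,
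  \phi_\alpha(\theta)\bigl(\re H_\alpha+\sqrt{-1}\,\sin\theta_1\,\im H_\alpha\bigr)\,.
\]
This matrix is Hermitian, is supported in $nK$, and satisfies~\eqref{Eq:TR}. Near
$\theta^0$, substitute $u_l=\delta^{w_l}u'_l$. As $\delta\to0$, $L$ tends to
$G_\eps(u')$. So for small $\delta$, the function $R_L$ has at least
$c(m,d)\,d!\,|S^\circ|$ nondegenerate critical points with $\theta$ near
$\theta^0$. By~\eqref{Eq:TR} it has as many near $-\theta^0$. Since
$2|S^\circ|\ge\vol(K)\,n^d-O(n^{d-1})$, Lemma~\ref{L:simple} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
For every $m$ and $d$, the best constant in the volume bound for isolated
nonsingular critical points is $c(m,d)$, and it is the same for real and for
complex points. Real critical points attain the bound exactly on rectangular
supports with all $n_l\ge3$, and up to $O(n^{d-1})$ on dilates of any symmetric
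convex body.

We have not decided whether every dense graph, including those with small or
sparse support, carries an operator whose real critical points attain the bound.
For $d=3$, Theorem B says nothing about the reality of the singular points, which
are included in the count~\eqref{Eq:FS}. Finally, we place no sign condition on the
edge weights, and we do not know the maximum when they are required to be positive.

\end{document}
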